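\documentclass[aps,twocolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\SU}{\text{SU}}
\newcommand{\U}{\text{U}}
\newcommand{\UA}{\U(1)_{\rm A}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}

\title{Quasi-instantons as localized Dirac modes in QCD with chiral symmetry restoration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the quasi-instantons of hot QCD, originally defined through an expansion of the partition function, can be counted and located on individual gauge fields. The only dynamical assumption is that scalar and pseudoscalar quark correlators remain screened in the chiral limit. For $N_f\geq2$ degenerate Ginsparg--Wilson quarks of mass $m$, we prove that the Dirac spectrum contains an isolated group of near-zero modes whose density is the topological susceptibility, up to $O(m^{N_f+1})$. These modes form chiral lumps whose size stays finite as $m\to0$, and the lumps of the two chiralities converge to independent Poisson point processes. Nothing is assumed about the shape or mass dependence of the spectral density. For two flavors, $\UA$ breaking by a spectral density of order $m$ is excluded.
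\end{abstract}
\maketitle

\section{Introduction}
Instantons connect the axial anomaly with the small eigenvalues of the Dirac operator. At asymptotically high temperature they form a dilute gas \cite{GPY}, and each of them binds a chiral quark mode. Near the chiral transition the semiclassical expansion is not controlled. Nevertheless, lattice counts of near-zero modes agree with Poisson statistics, even slightly above $T_c$ in the quenched theory \cite{Edwards,Dick,Vig}. A model that takes an ideal gas as its input also reproduces the low-lying spectrum \cite{Kovacs}.

Kanazawa and Yamamoto \cite{KY} offered an explanation that needs no semiclassics. If the free energy is analytic in the quark mass matrix $M$, its leading $\theta$ dependence comes from a term $f_A(\det M+\det M^\dag)$. For $N_f$ quarks of mass $m$ in a four-volume $V$, this gives
\begin{equation}
 Z(\theta)\propto\sum_{N_+,N_-\geq0}
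 \frac{(Vf_Am^{N_f})^{N_++N_-}}{N_+!\,N_-!}\,e^{i\theta(N_+-N_-)} .
 \label{KYsum}
\end{equation}
They interpreted $N_\pm$ as the numbers of ``quasi-instantons'' of charge $\pm1$. Giordano \cite{G0,G1} later derived the corresponding cumulants of the topological charge $Q$, for $N_f=2$, from the finiteness of the quark susceptibilities.

These results determine the distribution of $Q=N_+-N_-$ only. The $N_\pm$ themselves are summation variables, and no position is assigned to the objects they count. Their relation to the Dirac spectral density $\rho(\lambda)$ has also remained open. Two-flavor $\UA$ breaking could come from $\rho\sim m$, $|\lambda|$ or $m^2\delta(\lambda)$ \cite{HotQCD}, and infinitely many other forms satisfy the known sum rules \cite{KY2}. The strongest analytical result that we know of is Ref.~\cite{G2}. It obtains an effective $m^2\delta(\lambda)$ behavior by assuming that the nonlocal quantity $\rho$ is smooth in $m^2$, with further conditions on its $\lambda$ dependence. Related analyticity assumptions are used in Refs.~\cite{AFT,Azcoiti}, and their scope is disputed \cite{dispute}. See Ref.~\cite{Ding} for a review.

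In this paper we derive the ideal gas itself from the screening of local quark correlators. We prove three statements.

(i) The near-zero modes are separated from the rest of the spectrum, and their density is the topological susceptibility $\chi_t$ [Eqs.~\eqref{sumrule}, \eqref{plateau} and \eqref{density}].

(ii) These modes can be assigned to spatial cells whose size does not grow as $m\to0$ [Eq.~\eqref{additive}].

(iii) Their numbers in disjoint regions, and for the two chiralities, become independent Poisson variables [Eq.~\eqref{main}].

The new ingredient is the combination of locality with operator inequalities for the quark propagator. We show by an example that the two-flavor partition function \eqref{KYsum} does not by itself imply these statements. The number of flavors, $N\equiv N_f\geq2$, is kept general except in one spectral bound. We prove that bound first for $N=2$ and extend it to $N\geq3$ in Sec.~\ref{sec:ext}.

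\section{QCD partition function}
We work in lattice units on an $L^3\times N_t$ torus, at fixed lattice spacing and temperature. The labels $x,y$ denote spatial sites, and $|x-y|$ is their periodic distance in the maximum norm. Euclidean time is treated as an internal index, like spin and color. For a set $B$ of sites, $|B|$ is its four-volume, and $\partial B$ is the set of its sites at distance one from the complement. The projectors onto $B$, onto chirality $\sigma=\pm$, and onto both are $P_B$, $P^\sigma$ and $P_B^\sigma$.

The Dirac operator obeys $\gamma_5D\gamma_5=D^\dag$ and the Ginsparg--Wilson relation $D+D^\dag=D^\dag D$ \cite{GW}. With site-dependent $N\times N$ mass matrices $M_\pm(x)$, the partition function is
\begin{equation}
 Z=\int d\mu\,\det\Big[D+\sum_\sigma M_\sigma P^\sigma\big(1-\tfrac12D\big)\Big].
 \label{Z}
\end{equation}
The positive measure $d\mu$ contains the gauge action and any heavy quarks. We assume the usual invariance under translations, and under a reflection that reverses chirality. Since $Z$ is a polynomial, $M_+$ and $M_-$ can be varied independently. The exact lattice chiral symmetry \cite{Luscher} makes $Z$ invariant under
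\begin{equation}
 M_+\to aM_+b^{-1},\qquad M_-\to bM_-a^{-1},
 \label{sym}
\end{equation}
for constant $a,b\in\SU(N)$, and hence for $a,b\in\text{SL}(N,\mathbb C)$. Averages $\av{\cdots}$ are taken at $M_\pm=m$, with $0<m\leq1/2$, where the determinant is positive.

Write the eigenvalues of $D(1-\frac12D)^{-1}$ as $i\lambda$, with $\lambda=\infty$ when $D=2$. The rescaled propagator and its Hermitian and anti-Hermitian parts are
\begin{equation}
 G=\frac{m}{m+i\lambda}=K+F,\qquad K=\frac{m^2}{m^2+\lambda^2}.
\end{equation}
As $\gamma_5G\gamma_5=G^\dag$, the operator $K$ preserves chirality and $F$ reverses it. On every gauge field,
\begin{gather}
 G^\dag G=GG^\dag=K,\qquad 0\leq K\leq1,\notag\\
 F^\dag F=FF^\dag=K(1-K).
 \label{alg}
\end{gather}
Setting $M_\sigma=m(1-A_\sigma)$ and $\mathcal A=\sum_\sigma A_\sigma P^\sigma$, we have
\begin{equation}
 Z[M_+,M_-]/Z[m,m]=\av{\det(1-\mathcal AG)}.
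 \label{gen}
\end{equation}

Let $\Gamma_n(x_1,\dots,x_n)$ be any $n$th derivative of $\ln Z$ with respect to entries of $M_\pm(x_1),\dots,M_\pm(x_n)$, evaluated at $M_\pm=m$. These are the connected static correlators of the scalar and pseudoscalar quark densities. Our assumption is that they are screened:
\begin{align}
 &\sum_{x_2,\dots,x_n}|\Gamma_n|\leq C_n\quad\text{for each }n,\tag{S1}\label{S1}\\
 &\sum_{x_2,\dots,x_N}e^{\max_j|x_j-x_1|/\xi}\,|\Gamma_N|\leq C .\tag{S2}\label{S2}
\end{align}
The constants $C_n$, $C$ and $\xi$ must be uniform over the family of pairs $(m,L)$ under consideration. This family is arbitrary. It may describe the thermodynamic limit followed by the chiral limit, or a limit at fixed $Vm^N$. We do not assume that limits commute, or that the mass expansion converges.

Conditions \eqref{S1} and \eqref{S2} express the finite correlation length of the symmetric phase, which is also the physical basis of Refs.~\cite{KY,G1}. For $N=2$ we use \eqref{S2} only for the $\pi$ and $\delta$ correlators. Below, $C$ and the constants in $O(\cdot)$ are independent of $m$, $L$, the regions and the gauge field.

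We need two consequences. The first is a quantitative form of the chiral selection rules \cite{Birse}. Assign the weight $e_f\in\mathbb Z^N$, the $f$th unit vector, to the entry $(M_+)_{fg}$, and the weight $-e_g$ to $(M_-)_{fg}$. Let $q$ be the total weight of the entries in $\Gamma_n$. Apply Eq.~\eqref{sym} with $b=1$ and $a$ generated by a traceless matrix $\text{diag}(h_1,\dots,h_N)$. Differentiation gives
\begin{equation}
 (h\cdot q)\,\Gamma_n=-m\sum_{y,f,\sigma}\sigma h_f\,\Gamma_{n+1}^{(\sigma,f,y)},
\end{equation}
where the additional derivative is with respect to $(M_\sigma)_{ff}(y)$. Unless all $q_f$ are equal, we can choose $h\cdot q\neq0$. Each term on the right has weight $q\pm e_f$, so induction and \eqref{S1} yield
\begin{equation}
 \sum_{x_2,\dots,x_n}|\Gamma_n|\leq Cm^{s(q)},\quad
 s(q)=\min_{c\in\mathbb Z}\sum_f|q_f-c| .
 \label{select}
\end{equation}

The second concerns the density chains of Refs.~\cite{chains}. Differentiate with respect to $(M_{\sigma_1})_{12}(x_1)$, $(M_{\sigma_2})_{23}(x_2),\dots,(M_{\sigma_N})_{N1}(x_N)$. No proper subset of these insertions closes a flavor loop. Equation~\eqref{gen} therefore gives
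\begin{equation}
 \av{\Tr P^{\sigma_1}_{x_1}G\cdots P^{\sigma_N}_{x_N}G}=(-1)^{N-1}m^N\Gamma_N .
 \label{loop}
\end{equation}
By \eqref{S2}, chains that start in a set $B$ and leave it contribute only a surface term:
\begin{equation}
 \sum_{\substack{x_1\in B\\ \text{some }x_j\notin B}}
 \big|\av{\Tr P^{\sigma_1}_{x_1}G\cdots P^{\sigma_N}_{x_N}G}\big|\leq Cm^N|\partial B| .
 \label{surface}
\end{equation}

\section{The $\theta$ angle and topological susceptibility}
The topological charge is the index of $D$, and $\chi_t=\av{Q^2}/V$. Reflection symmetry gives $\av Q=0$ and makes
\begin{equation}
 \nu\equiv V^{-1}\av{\Tr P^\sigma K^N}
\end{equation}
independent of $\sigma$. We show that
\begin{equation}
 \chi_t=2\nu+O(m^{N+1}),\qquad \nu\leq Cm^N .
 \label{chi}
\end{equation}
This is essentially the symmetry argument of Refs.~\cite{HotQCD,KY,G1}, arranged so that it uses derivatives at nonzero $m$ only.

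For constant masses, expand $w=V^{-1}\ln(Z/Z[m,m])$ into terms $w_j$ of degree $j$ in $M_\pm-m$. Their coefficients are bounded by \eqref{S1}. Each generator of Eq.~\eqref{sym} has the form $Y=Y_0+mY_1$, where $Y_0$ preserves this degree and $Y_1$ lowers it by one. From $Yw=0$ we get $Y_0w_j=-mY_1w_{j+1}$. Hence $W=w_0+\dots+w_N$ satisfies
\begin{equation}
 YW=-mY_1w_{N+1}.
\end{equation}

Now regard both sides as polynomials in $M_\pm$. The part of degree $k$ on the right has coefficients $O(m^{N+1-k})$, and $Y$ preserves the degree in $M_\pm$. In a finite-dimensional space, the distance from the common kernel of finitely many linear maps is bounded by a constant times the norms of the images. Thus $W=W_{\rm inv}+W'$, where $W_{\rm inv}$ is invariant and the coefficients of $W'$ in degree $k$ are $O(m^{N+1-k})$. The $j$th derivatives of $W'$ at $M_\pm=m$ are then $O(m^{N+1-j})$.

The center of $\SU(N)$ forces the degrees in $M_+$ and $M_-$ of an invariant to agree modulo $N$. Up to total degree $N$, this leaves
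\begin{equation}
 W_{\rm inv}=W_0+f_+\det M_++f_-\det M_-,
\end{equation}
where each term of $W_0$ has equal degrees in $M_+$ and $M_-$. Equation~\eqref{loop}, with equal chiralities and summed over sites, gives $\nu=f_\pm m^N+O(m^{N+1})$. On the other hand, $M_\pm=me^{\pm i\theta/N}$ gives $w=V^{-1}\ln\av{e^{i\theta Q}}$ and leaves $W_0$ unchanged. Two derivatives at $\theta=0$ yield $\chi_t=(f_++f_-)m^N+O(m^{N+1})$. This proves Eq.~\eqref{chi}, the bound on $\nu$ being a case of \eqref{S1}. In the notation of Ref.~\cite{KY}, $\nu=f_Am^N+O(m^{N+1})$.

\section{Near-zero modes}
\label{sec:gap}
In this section $N=2$. A mode with $|\lambda|\sim m$ gives $K$ an eigenvalue far from both $0$ and $1$, so it couples the two chiralities through $F$. Screening confines this coupling to short distances. Chiral symmetry, however, makes it rare for both chiralities to have large weight in the same place. We now turn this observation into a bound.

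Let $k_\sigma(B)=\Tr P_B^\sigma K$. The average $\av{k_+(x)k_-(y)}$ is $m^2$ times the full correlator generated by $(M_+)_{11}(x)$ and $(M_-)_{22}(y)$. Its connected part has $q=(1,-1)$ and $s=2$. Each of the two one-point functions has $s=1$. Equation~\eqref{select} gives
\begin{equation}
 \av{k_\sigma(B)}\leq Cm^2|B|,\quad
 \av{k_+(B)k_-(B)}\leq Cm^4|B|^2 .
 \label{kk}
\end{equation}

We write $\|\cdot\|_p$ for Schatten norms and $\|\cdot\|$ for the operator norm. By $\gamma_5$ Hermiticity, the trace in Eq.~\eqref{loop} equals $\sigma_1\sigma_2\|P^{\sigma_2}_{x_2}GP^{\sigma_1}_{x_1}\|_2^2$. Hence \eqref{S2} implies
\begin{equation}
 \sum_{y:\,|y-x|>R}\av{\|P_yGP_x\|_2^2}\leq Cm^2e^{-R/\xi}.
 \label{tail}
\end{equation}
The same holds for $K$ and $F$, which are chiral blocks of $G$.

Take a cube $b$ of side $\min(R,L)$, and let $b'$ be the set of sites within distance $R$ of it. Then $|b'|\leq27|b|\leq CR^3$. Put $\bar P=1-P_{b'}$. Using Eq.~\eqref{alg}, we decompose
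\begin{align}
 \Tr P_b^+K^2(1-K)
 ={}&\Tr P_b^+KP_{b'}^+F^\dag P_{b'}^-FP_b^+\notag\\
 &+\Tr P_b^+K\bar PF^\dag FP_b^+\notag\\
 &+\Tr P_b^+KP_{b'}F^\dag\bar PFP_b^+ .
 \label{split}
\end{align}
The second term is at most $\|P_bK\bar P\|_2\|FP_b\|_2$ in modulus, and the third is at most $\|P_bK\|_2\|\bar PFP_b\|_2$. Both $\|P_bK\|_2^2$ and $\|FP_b\|_2^2$ are bounded by $\Tr P_bK$. By the Cauchy--Schwarz inequality and Eqs.~\eqref{kk} and \eqref{tail}, these two terms average to $O(m^2|b|e^{-R/2\xi})$.

For the first term, $FF^\dag\leq K$ gives
\begin{equation}
 \|P_{b'}^-F\|^2\leq\|P_{b'}^-KP_{b'}^-\|\leq k_-(b').
\end{equation}
Its modulus is therefore at most
\begin{equation}
 \|P_b^+KP_{b'}^+\|_1\,\|P_{b'}^-F\|^2\leq k_+(b')\,k_-(b').
\end{equation}
We average, use Eq.~\eqref{kk} and translation invariance, and add the other chirality. The result is
\begin{equation}
 V^{-1}\av{\Tr K^2(1-K)}\leq C\big(m^4R^3+m^2e^{-R/2\xi}\big).
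\end{equation}
With $R=\lceil4\xi\ln(1/m)\rceil$ we obtain our first result,
\begin{equation}
 \int d\lambda\,\frac{\lambda^2\rho(\lambda)}{(\lambda^2+m^2)^3}\leq C\ln^3\frac1m .
 \label{sumrule}
\end{equation}
Here $\rho$ is the mean density of eigenvalues per four-volume, including exact zero modes.

Any component $\rho\sim m\,\varphi(\lambda/m)$, with a fixed nonzero function $\varphi\geq0$, would contribute at order $m^{-2}$ to this integral. It is therefore excluded. This covers $\rho\sim m$, $\rho\sim|\lambda|$, every power law $m^{1-\alpha}|\lambda|^\alpha$ with fixed $-1<\alpha\leq1$, and the family of rational functions listed in Ref.~\cite{KY2}. The singular peak proposed in Refs.~\cite{G0,G2} is allowed.

Let $\NN_\sigma(\Lambda)$ be the number of modes of chirality $\sigma$ with $|\lambda|<\Lambda$. A pair $\pm\lambda\neq0$ supplies one mode of each chirality, so
\begin{equation}
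 \NN_+(\Lambda)-\NN_-(\Lambda)=Q
 \label{index}
\end{equation}
on every gauge field. For $|\lambda|$ between $\Lambda$ and $m$, the kernel in Eq.~\eqref{sumrule} is at least $\frac18\min(\Lambda^2/m^6,\Lambda^{-4})$. Consequently,
\begin{equation}
 \frac{\av{|\NN_\sigma(\Lambda)-\NN_\sigma(m)|}}{V}
 \leq C\Big(\frac{m^6}{\Lambda^2}+\Lambda^4\Big)\ln^3\frac1m .
 \label{plateau}
\end{equation}
The right side is $o(m^2)$ throughout the window
\begin{equation}
 m^2\ln^{3/2}(1/m)\ll\Lambda\ll m^{1/2}\ln^{-3/4}(1/m).
 \label{window}
\end{equation}
To leading order, the number of near-zero modes does not depend on where the cut is placed in this window.

Locality is essential here. To see this, consider the chiral Gaussian unitary ensemble with condensate $\Sigma$. In the microscopic limit, its partition function summed over $Q$ is $\int_{\SU(2)}dU\exp(V\Sigma\,\text{Re}\tr MU)$ \cite{LS,SV}. Write $\Sigma U=\phi_0+i\vec\phi\cdot\vec\tau$, and average over $\Sigma$ so that $\phi\in\mathbb R^4$ is Gaussian with variance $2f_A/V$ per component. This positive mixture of ensembles has
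\begin{equation}
 Z=\exp\big[Vf_A(\tr M^\dag M+\det M+\det M^\dag)\big],
\end{equation}
which reproduces Eq.~\eqref{KYsum} exactly. At fixed $Vm^2$, however, its nonzero eigenvalues scale as $1/(V\Sigma)\sim m$. For $\Lambda/m\to0$, only the $|Q|$ exact zero modes remain below $\Lambda$, and $\NN_+(\Lambda)\NN_-(\Lambda)=0$ with probability tending to one. Thus Eq.~\eqref{KYsum} can hold even though the near-zero modes do not form an ideal gas.

\section{Quasi-instanton ensemble}
We return to general $N$. The only further input needed in this section and the next is
\begin{equation}
 V^{-1}\av{\Tr K^N(1-K)}\leq Cm^{N+1}.
 \label{input}
\end{equation}
It follows from Eq.~\eqref{sumrule} for $N=2$, and from Eq.~\eqref{sumruleN} below for $N\geq3$.

Let $K_B^\sigma=P_B^\sigma KP_B^\sigma$, acting on the range of $P_B^\sigma$. We \emph{define} the number of quasi-instantons of charge $\sigma$ in $B$ by
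\begin{equation}
 n_\sigma(B)=\#\{\text{eigenvalues of }K_B^\sigma\text{ above }\tfrac12\}.
 \label{def}
\end{equation}
This is a gauge-invariant integer, defined on each gauge field without smoothing. For the whole lattice it equals $\NN_\sigma(m)$.

To estimate it, introduce
\begin{equation}
 X_\sigma(B)=\Tr(K_B^\sigma)^N,\quad
 d_\sigma(B)=\Tr(K_B^\sigma)^N(1-K_B^\sigma).
\end{equation}
For $0\leq z\leq1$ and an integer $j\geq1$, the function $z^{jN}$ differs from the indicator of $z>\frac12$ by at most $jN2^Nz^N(1-z)$. Hence
\begin{equation}
 \big|\Tr(K_B^\sigma)^{jN}-n_\sigma(B)\big|\leq jN2^N d_\sigma(B).
 \label{round}
\end{equation}
Translation invariance gives $\av{\Tr P_B^\sigma K^N}=\nu|B|$. The trace $X_\sigma(B)$ omits only those chains that leave $B$, so Eq.~\eqref{surface} implies
\begin{equation}
 \av{X_\sigma(B)}=\nu|B|+O(m^N|\partial B|).
 \label{X}
\end{equation}

For a Hermitian matrix $H$, a projector $P$ and a convex function $\varphi$, Jensen's inequality in an eigenbasis of $PHP$ gives
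\begin{equation}
 \Tr_{\,\text{ran}P}\varphi(PHP)\leq\Tr P\varphi(H).
 \label{jensen}
\end{equation}
The function $\varphi(z)=3z^N-z^{N+1}$ is convex on $[0,1]$ for all $N\geq2$. Applying Eq.~\eqref{jensen} to it, we find
\begin{align}
 d_\sigma(B)\leq{}&\Tr P_B^\sigma K^N(1-K)\notag\\
 &+2\big[\Tr P_B^\sigma K^N-X_\sigma(B)\big].
\end{align}
By Eqs.~\eqref{input} and \eqref{X},
\begin{equation}
 \av{d_\sigma(B)}\leq Cm^N\big(|\partial B|+m|B|\big).
 \label{d}
\end{equation}
Equations \eqref{chi}, \eqref{round}, \eqref{X} and \eqref{d} now give
\begin{equation}
 \av{n_\sigma(B)}=\tfrac12\chi_t|B|+O\big(m^N|\partial B|+m^{N+1}|B|\big).
 \label{mean}
\end{equation}
In particular, for the whole lattice,
\begin{equation}
 V^{-1}\av{\NN_+(m)+\NN_-(m)}=\chi_t+O(m^{N+1}).
 \label{density}
\end{equation}
Equations \eqref{plateau} and \eqref{density} are the precise sense in which $\rho$ contains a term $\chi_t\,\delta(\lambda)$.

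Next, divide $B$ into disjoint cells $b$. Equation~\eqref{jensen} with $\varphi(z)=z^N$ shows that $X_\sigma(B)-\sum_bX_\sigma(b)$ is non-negative on every gauge field. By Eq.~\eqref{X}, its average is $O(m^N\sum_b|\partial b|)$. Using Eqs.~\eqref{round} and \eqref{d} once more, we obtain our second result. If the cells are boxes with all sides at least $\ell$, then
\begin{equation}
 \Big\langle\Big|n_\sigma(B)-\sum_bn_\sigma(b)\Big|\Big\rangle
 \leq Cm^N|B|\Big(\frac1\ell+m\Big).
 \label{additive}
\end{equation}
Here $B$ may be the whole lattice, of any size. If $f_A\neq0$, the near-zero modes are thus accounted for by spinors supported in single cells, up to a fraction $O(1/\ell+m)$. The cell size needed for a given accuracy does not grow as $m\to0$, whereas the distance between quasi-instantons grows like $m^{-N/3}$.

This is a statement about the subspace spanned by the near-zero modes. An individual eigenvector may be a superposition of many lumps. There is consequently no conflict with the delocalization of eigenvectors argued for in Refs.~\cite{G0,G2}.

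\section{Moments and Poisson distribution}
Take mutually orthogonal projectors $P_i=P_{B_i}^{\sigma_i}$, $i=1,\dots,r$. Regions with the same chirality are then disjoint, while regions with opposite chiralities may overlap. Suppose that $m^N|B_i|\leq v_0$ for a fixed $v_0$, and put
\begin{equation}
 v_i=\tfrac12\chi_t|B_i|,\qquad \eta=m+m^N\sum_i|\partial B_i| .
\end{equation}
For cubes, $\eta=O(m+m^{N/3})$. We abbreviate $K_i=K_{B_i}^{\sigma_i}$, and likewise $n_i$, $X_i$ and $d_i$. Our main result is that, for all fixed integers $k_i\geq0$,
\begin{equation}
 \Big\langle\prod_{i=1}^r\frac{n_i!}{(n_i-k_i)!}\Big\rangle
 =\prod_{i=1}^rv_i^{k_i}+O(\eta^{1/N}).
 \label{main}
\end{equation}
The constant may depend on $r$, the $k_i$ and $v_0$.

The proof evaluates one determinant in two ways. Its sources are chosen to cancel all quark loops with fewer than $N$ insertions, which would otherwise be dominated by the bulk of the spectrum. Let $\Omega_+=\text{diag}(1,\omega,\dots,\omega^{N-1})$ with $\omega=e^{2\pi i/N}$, and let $\Omega_-$ be the cyclic shift of flavors. These matrices commute up to a phase, and $\Omega_\pm^N=1$. A product of them is traceless unless each occurs a multiple of $N$ times. Define
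\begin{equation}
 \mathcal A=\sum_it_i\,\Omega_{\sigma_i}P_i,\qquad \Delta(t)=\det(1-\mathcal AG).
\end{equation}
As a formal power series in $t$,
\begin{equation}
 \Delta=\exp\Big(-\sum_{j\geq1}\frac{S_j}{j}\Big),\quad
 S_j=\frac1N\Tr(\mathcal AG)^{jN},
 \label{Delta}
\end{equation}
where this trace includes flavor. All estimates below are for individual Taylor coefficients, so no convergence is required. Only chains of a single chirality occur in $S_1$:
\begin{equation}
 S_1=\sum_\sigma\Tr(\tau_\sigma K)^N,\qquad
 \tau_\sigma=\sum_{i:\,\sigma_i=\sigma}t_iP_i .
\end{equation}

\emph{The average of $\Delta$.} By Eq.~\eqref{Delta}, the degrees occurring in $\ln\av\Delta$ are multiples of $N$. The term of degree $N$ is $-\av{S_1}$. By Eqs.~\eqref{surface}, \eqref{chi} and \eqref{X}, it equals $-\sum_iv_it_i^N+O(\eta)$. By Eq.~\eqref{gen} and \eqref{S1}, the coefficients of degree $n\geq2N$ are $O(m^n\sum_i|B_i|)=O(m^N)$. Therefore
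\begin{equation}
 \av\Delta=\exp\Big(-\sum_iv_it_i^N\Big)+O(\eta).
 \label{way1}
\end{equation}

\emph{A bound on moments.} If only $t_i$ is nonzero, then $\Delta=\det(1-t_i^NK_i^N)$. Equation~\eqref{way1} thus bounds the average of each elementary symmetric function of the eigenvalues $y_a\in[0,1]$ of $K_i^N$. Expand $X_i^k=(\sum_ay_a)^k$ and use $y_a^l\leq y_a$ for repeated indices. This bounds $X_i^k$ by a fixed linear combination of those symmetric functions. Hence $X=\sum_iX_i$ has bounded moments of every order. We also have $n_i\leq2^NX$. The sum $d=\sum_id_i$ satisfies $d\leq X$ and, by Eq.~\eqref{d}, $\av d\leq C\eta$.

\emph{The terms $S_j$ with $j\geq2$.} Put $G_{il}=P_iGP_l$, so that $G_{ii}=K_i$. For $i\neq l$, Eq.~\eqref{alg} gives
\begin{equation}
 G_{il}G_{il}^\dag\leq P_iG(1-P_i)G^\dag P_i=K_i-K_i^2 .
\end{equation}
It follows that $\|G_{il}\|_{2N}^{2N}\leq d$ for $i\neq l$. Every block obeys $\|G_{il}\|_{2N}^{2N}\leq X$ and $\|G_{il}\|\leq1$.

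The trace $S_j$ is a finite sum of closed chains of $jN$ blocks, with flavor factors of modulus at most one. A chain whose indices are not all equal contains at least two off-diagonal blocks. Apply H\"older's inequality to these two and to $2N-2$ other blocks, and bound the rest in operator norm. The chain is then at most $d^{1/N}X^{1-1/N}$ in modulus. The chains with equal indices are controlled by Eq.~\eqref{round}. Thus
\begin{equation}
 S_j=\sum_in_it_i^{jN}+O\big(d^{1/N}X^{1-1/N}\big).
 \label{Sj}
\end{equation}

\emph{The term $S_1$.} Let $E(t)=S_1-\sum_iX_it_i^N$, and let $e$ be the largest modulus of its coefficients. For $t_i\geq0$, Eq.~\eqref{jensen} applied to $H=\tau_\sigma^{1/2}K\tau_\sigma^{1/2}$ shows that $E(t)\geq0$. Equation~\eqref{surface} gives $\av{E(t)}\leq C\eta$ for $t\in[0,1]^r$. The coefficients of $E$ are fixed linear combinations of its values at finitely many points of this cube. Hence $\av e\leq C\eta$.

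For equal chiralities we can write $G_{il}=(P_iK^{1/2})(K^{1/2}P_l)$, with $\|P_iK^{1/2}\|_{2N}^{2N}=X_i$. So $\|G_{il}\|_N\leq X^{1/N}$, and H\"older's inequality gives $e\leq CX$. Equation~\eqref{Sj} therefore holds for all $j\geq1$ if $d$ is replaced by $\delta=d+e$. This quantity obeys $\delta\leq CX$ and $\av\delta\leq C\eta$.

\emph{Comparison.} Each Taylor coefficient of $\Delta$ is a polynomial in finitely many coefficients of the $S_j$. Substituting Eq.~\eqref{Sj} into Eq.~\eqref{Delta}, we obtain
\begin{equation}
 \Delta=\prod_i(1-t_i^N)^{n_i}+O\big(\delta^{1/N}(1+X)^u\big),
 \label{way2}
\end{equation}
where the power $u$ depends only on the coefficient considered. By H\"older's inequality and the bound on the moments of $X$, the error averages to $O(\eta^{1/N})$. Comparing the coefficients of $\prod_it_i^{Nk_i}$ in Eqs.~\eqref{way1} and \eqref{way2} proves Eq.~\eqref{main}.

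Poisson distributions are determined by their moments. If $\eta\to0$ and the $v_i$ converge, the $n_i$ therefore converge jointly to independent Poisson variables with means $\lim v_i$. This has two consequences.

First, let $m\to0$ with $Vm^N$ bounded and $V\chi_t/2\to v$. Taking both regions to be the whole lattice gives
\begin{equation}
 \text{Prob}\big[\NN_\pm(m)=N_\pm\big]\to
 e^{-2v}\frac{v^{N_++N_-}}{N_+!\,N_-!}.
 \label{terms}
\end{equation}
By Eq.~\eqref{plateau}, or Eq.~\eqref{plateauN} for $N\geq3$, the cut at $m$ may be moved anywhere within the corresponding window. Multiplying by $e^{i\theta Q}$ and using Eq.~\eqref{index}, we recover Eq.~\eqref{KYsum}. Each term of that sum is now the weight of a definite set of gauge fields.

Second, take the thermodynamic limit before the chiral limit, and suppose that $\chi_t/(2m^N)\to f_A$. Divide space into cells of side $\ell$, with $1\ll\ell\ll m^{-N/3}$. Place $n_\sigma(b)$ points of charge $\sigma$ at the center of each cell $b$, and rescale lengths by $m^{N/3}$. By Eq.~\eqref{additive}, the number of points in a fixed rescaled box agrees, with probability tending to one, with $n_\sigma$ of the corresponding union of cells. Equation~\eqref{main} then shows that the points of the two charges converge to independent Poisson processes in three-dimensional space, each of intensity $f_A/T$.

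\section{Extension}
\label{sec:ext}
It remains to prove Eq.~\eqref{input} for $N\geq3$. In this case the selection rule alone is enough. Take the chain \eqref{loop} with $\alpha+1$ consecutive positive chiralities followed by $\beta+1$ negative ones, where
\begin{equation}
 \alpha=\lceil N/2\rceil-1,\qquad \beta=\lfloor N/2\rfloor-1 .
\end{equation}
Its weight $q$ has $\alpha$ entries equal to $1$, $\beta$ entries equal to $-1$, and two entries equal to $0$. The choices $c=0,1,-1$ in Eq.~\eqref{select} give $N-2$, $2+2\beta$ and $2+2\alpha$, respectively. Any other $c$ gives at least $N$. Since $2+2\beta\geq N-1$, we have $s(q)=N-2$.

Summed over all sites, the chain is
\begin{equation}
 \Tr P^+K^\alpha FK^\beta F=-\Tr P^+K^{N-1}(1-K).
\end{equation}
Adding the other chirality, we find
\begin{equation}
 V^{-1}\av{\Tr K^{N-1}(1-K)}\leq Cm^{2N-2}.
 \label{sumruleN}
\end{equation}
As $K\leq1$ and $2N-2\geq N+1$, this proves Eq.~\eqref{input}.

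Equation~\eqref{sumruleN} says that $\int d\lambda\,\lambda^2\rho/(\lambda^2+m^2)^N$ is bounded. The argument that led to Eq.~\eqref{plateau} now gives
\begin{equation}
 \frac{\av{|\NN_\sigma(\Lambda)-\NN_\sigma(m)|}}{V}
 \leq C\Big(\frac{m^{2N}}{\Lambda^2}+\Lambda^{2N-2}\Big).
 \label{plateauN}
\end{equation}
This is $o(m^N)$ in the window $m^{N/2}\ll\Lambda\ll m^{N/(2N-2)}$.

\section{Conclusion}
We have shown that, in a screened chirally symmetric phase with $N_f\geq2$, quasi-instantons are localized chiral components of the near-zero Dirac subspace. They have density $\chi_t$ and become an ideal gas in space as $m\to0$. This strengthens the result of Refs.~\cite{KY,G1} from the distribution of the net charge to the joint distribution of the numbers and positions of the objects. It also derives, for light dynamical quarks, the ideal gas that is an input in Ref.~\cite{Kovacs}.

The scope of the result should be kept in mind. Screening is assumed, as the defining property of the phase, and the constants are not uniform as a continuous transition is approached. We have worked at fixed lattice spacing and with equal light masses. We have not determined the spectrum inside the peak. Nor have we shown that $f_A\neq0$: if $f_A$ vanishes, our estimates still hold and the limiting gas is empty. For two flavors, however, only two possibilities remain. Either $\UA$ breaking disappears from $\chi_\pi-\chi_\delta$, which tends to $8f_A$ in the normalization of Ref.~\cite{KY2}, or it is carried by a Poisson gas of localized near-zero modes.

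The counts \eqref{def} involve only the quark propagator. It would be interesting to measure them in simulations with chiral fermions, and to find the range of masses over which Eqs.~\eqref{additive} and \eqref{main} are accurate.

\begin{thebibliography}{99}
\bibitem{GPY} D.~J.~Gross, R.~D.~Pisarski, and L.~G.~Yaffe, Rev. Mod. Phys. {\bf 53}, 43 (1981).
\bibitem{Edwards} R.~G.~Edwards, U.~M.~Heller, J.~Kiskis, and R.~Narayanan, Phys. Rev. D {\bf 61}, 074504 (2000).
\bibitem{Dick} V.~Dick, F.~Karsch, E.~Laermann, S.~Mukherjee, and S.~Sharma, arXiv:1502.06190.
\bibitem{Vig} R.~\'A.~Vig and T.~G.~Kov\'acs, arXiv:2101.01498.
\bibitem{Kovacs} T.~G.~Kov\'acs, Phys. Rev. Lett. {\bf 132}, 131902 (2024), arXiv:2311.04208.
\bibitem{KY} T.~Kanazawa and N.~Yamamoto, ``Quasi-instantons in QCD with chiral symmetry restoration,'' Phys. Rev. D {\bf 91}, 105015 (2015).
\bibitem{G0} M.~Giordano, arXiv:2404.03546.
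\bibitem{G1} M.~Giordano, ``Dirac spectrum in the chirally symmetric phase of a gauge theory. I,'' arXiv:2510.24381.
\bibitem{HotQCD} A.~Bazavov {\it et al.} (HotQCD Collaboration), Phys. Rev. D {\bf 86}, 094503 (2012); M.~I.~Buchoff {\it et al.}, Phys. Rev. D {\bf 89}, 054514 (2014).
\bibitem{KY2} T.~Kanazawa and N.~Yamamoto, JHEP {\bf 01} (2016) 141, arXiv:1508.02416.
\bibitem{G2} M.~Giordano, ``Dirac spectrum in the chirally symmetric phase of a gauge theory. II,'' arXiv:2510.24392.
\bibitem{AFT} S.~Aoki, H.~Fukaya, and Y.~Taniguchi, Phys. Rev. D {\bf 86}, 114512 (2012).
\bibitem{Azcoiti} V.~Azcoiti, Phys. Rev. D {\bf 107}, 114516 (2023).
\bibitem{dispute} M.~Giordano, arXiv:2510.24403; S.~Aoki and H.~Fukaya, arXiv:2606.10462.
\bibitem{Ding} H.-T.~Ding, arXiv:2609.21907.
\bibitem{GW} P.~H.~Ginsparg and K.~G.~Wilson, Phys. Rev. D {\bf 25}, 2649 (1982); H.~Neuberger, Phys. Lett. B {\bf 417}, 141 (1998).
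\bibitem{Luscher} M.~L\"uscher, Phys. Lett. B {\bf 428}, 342 (1998).
\bibitem{Birse} M.~C.~Birse, T.~D.~Cohen, and J.~A.~McGovern, Phys. Lett. B {\bf 388}, 137 (1996).
\bibitem{chains} L.~Giusti, G.~C.~Rossi, and M.~Testa, Phys. Lett. B {\bf 587}, 157 (2004); M.~L\"uscher, Phys. Lett. B {\bf 593}, 296 (2004).
\bibitem{LS} H.~Leutwyler and A.~Smilga, Phys. Rev. D {\bf 46}, 5607 (1992).
\bibitem{SV} E.~V.~Shuryak and J.~J.~M.~Verbaarschot, Nucl. Phys. A {\bf 560}, 306 (1993).
\end{thebibliography}
\end{document}
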